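\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\EXP}{\mathrm{EXP}}
\newcommand{\SAT}{\mathrm{SAT}}
\newcommand{\p}{\mathrm{p}}
\newcommand{\mup}{\mu_{\mathrm{p}}}
\newcommand{\leqpm}{\leq^{\mathrm{P}}_{\mathrm{m}}}
\newcommand{\leqptwott}{\leq^{\mathrm{P}}_{2\text{-}\mathrm{tt}}}
\newcommand{\leqpmadv}[1]{\leq^{\mathrm{P}/#1}_{\mathrm{m}}}

\title{\bf Advice and NP-Completeness: A Pigeonhole Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Advice can make a reduction more powerful, even when the target must be a
complete set. Hitchcock and Shafei (2018) compared NP-completeness with and
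without advice. We give short proofs of two of their separations, with the
same hypotheses and conclusions.
\begin{enumerate}
\item If NP does not have p-measure 0, then some set is NP-complete under
  many-one reductions with one advice bit and fails to be so without advice.
  The proof consists of one use of the pigeonhole principle and one explicit
  martingale.
\item If $\NP\cap\coNP$ does not have p-measure 0, then for each $c$, some
  2-truth-table complete set for NP fails to be many-one complete with $n^c$
  advice bits. The proof averages the same bet over the possible advice
  strings.
\end{enumerate}
\end{abstract}

\section{Introduction}

An algorithm with advice receives, together with its input, a string that
depends only on the input length \cite{KL82}. Giving advice to reductions
leads to new notions of completeness, and one would like to know whether these
admit new complete sets. Buhrman et al.\ \cite{BHHT10} showed that for $\EXP$
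a single bit already does. The corresponding statement for $\NP$ would imply
$\mathrm{P}\neq\NP$, so it is studied under a hypothesis. A standard choice is
Lutz's Measure Hypothesis $\mup(\NP)\neq 0$, which says that $\NP$ contains a
$\p$-random set. Lutz and Mayordomo \cite{LM96} used it to separate Turing
completeness from many-one completeness.

Hitchcock and Shafei \cite{HS18} proved several separations involving advice
for $\NP$. We reprove their first and principal one, the one-bit separation
(their Theorem 3.1). The same method also gives their two-query separation
(their Theorem 4.1). Their other results are not treated here. Our theorem
numbers and comparisons refer to the arXiv version of \cite{HS18}, whose
proofs are the only ones we know for these two theorems.

\paragraph*{Separating One-Bit Completeness from Uniform Completeness}
The set $D$ of \cite{HS18} combines $\SAT$ with a $\p$-random set $R\in\NP$.
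The original proof that $D$ is not $\leqpm$-complete starts from a reduction
of $\SAT$ to $D$. A four-way case analysis with two martingale arguments shows
that the reduction either decides a formula or halves its length. Iterating
gives a truth-table reduction from $\SAT$ to $R$ with logarithmically many
queries. The contradiction then comes from a theorem of Buhrman and van
Melkebeek \cite{BvM99} on the measure of complete sets.

In Section \ref{sec:onebit} we keep $D$ and start from a reduction of $R$ to
$D$. By the pigeonhole principle, the reduction either sends two inputs to the
same query or makes a long query. Either event reveals two strings $u,v$ for
which $u\in R$ implies $v\in R$, and betting on this implication multiplies a
martingale's capital by $4/3$. That is the whole argument. It needs no
iteration and no theorem about complete sets, and it never decides whether a
formula is satisfiable.

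\paragraph*{Separating Two-Query Completeness from Nonuniform Completeness}
If the reduction has $n^c$ bits of advice, the same dichotomy gives $O(n^c)$
disjoint constraints on $R$. The winnings from these pay for guessing the
advice. In Section \ref{sec:twoquery} this one martingale replaces the four
martingale arguments of the original proof.

\paragraph*{Sources of the Ideas}
Taking the union and intersection of $\SAT$ with a random set is due to Lutz
and Mayordomo \cite{LM96}. One membership bit can fix the answer to a query to
such a set, and this drives the genericity arguments of Ambos-Spies and
Bentzien \cite{AB00} and of Hitchcock and Shafei \cite{HS16}. Betting on the
collisions of a reduction goes back to the incompressibility theorem of Juedes
and Lutz \cite{JL95a}. The set in Section \ref{sec:twoquery} is a variant of
the one in \cite{HS18}, which follows Pavan and Selman \cite{PS04}. The proof
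of Theorem 4.1 in \cite{HS18} also reduces the random set itself and divides
the capital among advice strings. Our contribution is to see that a collision
and a long query give the same kind of two-bit constraint, and that this alone
proves both theorems.

\section{Preliminaries}

Strings are binary and are ordered by length, then lexicographically. For a
language $X$, let $X[u]$ be $1$ if $u\in X$ and $0$ otherwise. Listing these
bits in order gives the characteristic sequence of $X$, and $w\sqsubseteq X$
means that $w$ is a prefix of it. A prefix $w$ includes the bit of a string of
length at least $n$ only if $|w|\geq 2^n$. In probabilities, $X$ is a language
whose bits are independent fair coin tosses.

We write $L\leqpmadv{l(n)}B$ if there are a polynomial-time function $f$ and
strings $h(n)$ with $|h(n)|\leq l(n)$ such that $L[x]=B[f(x,h(|x|))]$ for all
$x$. A set in $\NP$ is complete under a reducibility if every $L\in\NP$
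reduces to it. We use an encoding of $\SAT$ that allows trailing padding, and
strings that encode no formula are outside $\SAT$. Thus every $L\in\NP$ has a
$\leqpm$-reduction $g$ to $\SAT$ for which $|g(x)|$ depends only on $|x|$.

A {\em martingale} is a function $d$ from strings to nonnegative rationals
with $d(w0)+d(w1)=2d(w)$. It {\em succeeds} on $R$ if it is unbounded on the
prefixes of $R$. A language is {\em $t(N)$-random} if no martingale computable
in time $O(t(|w|))$ succeeds on it, and {\em $\p$-random} if no
polynomial-time martingale does. For $\p$-measure, see Lutz \cite{Lutz92}. We
use it only through the following standard fact, which restates the
hypotheses in terms of random sets.

\begin{fact}[\cite{ATZ97,JL95b}]\label{fact:random}
Let $\mathcal{C}$ be closed downward under $\leqpm$, as $\NP$ and
$\NP\cap\coNP$ are. If $\mup(\mathcal{C})\neq 0$, then $\mathcal{C}$ contains
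a $\p$-random language, and for each $k\geq 2$ it contains a
$2^{(\log N)^k}$-random language.
\end{fact}

\section{Separating One-Bit Completeness from Uniform Completeness}
\label{sec:onebit}

This section proves the main theorem, the $\NP$ counterpart of the one-bit
separation for $\EXP$ in \cite{BHHT10}.

\begin{theorem}[Hitchcock and Shafei \cite{HS18}]\label{th:main}
If $\mup(\NP)\neq 0$, then some $D\in\NP$ is $\leqpmadv{1}$-complete for $\NP$
but not $\leqpm$-complete for $\NP$.
\end{theorem}

\begin{proof}
Take a $\p$-random $R\in\NP$ and define $D\in\NP$ by
\[
D[0\phi]=\SAT[\phi]\vee R[0^{|\phi|}],\qquad
D[1\phi]=\SAT[\phi]\wedge R[0^{|\phi|}],
\]
with the empty string outside $D$. If $b=R[0^{|\phi|}]$, then
$D[b\phi]=\SAT[\phi]$. So any $L\in\NP$ reduces to $D$ by $x\mapsto b\,g(x)$,
where $g$ reduces $L$ to $\SAT$ as above and the advice bit
$b=R[0^{|g(x)|}]$ depends only on $|x|$. Hence $D$ is
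$\leqpmadv{1}$-complete.

Suppose that $D$ is $\leqpm$-complete, and let $f$ reduce $R$ to $D$.

\begin{claim}
Given $n$, we can find in time $2^{O(n)}$ two distinct strings $u,v$ of length
at least $n$ with $R[u]\leq R[v]$.
\end{claim}

\begin{proof}
Compute $f$ on the $2^{n+1}$ strings in $1\{0,1\}^{n+1}$. If two of them have
the same image, then $R$ agrees on them, and we output them. Otherwise, since
only $2^{n+1}-1$ strings have length at most $n$, one of our inputs $x$ has
$f(x)=b\phi$ with $|\phi|\geq n$. Put $y=0^{|\phi|}$, which differs from $x$.
If $b=0$, then $R[y]\leq D[0\phi]=R[x]$, and we output $(y,x)$. If $b=1$, then
$R[x]=D[1\phi]\leq R[y]$, and we output $(x,y)$.
\end{proof}

Let $n_1=1$, let $(u_i,v_i)$ be the pair found for $n_i$, and let
$n_{i+1}=\max(|u_i|,|v_i|)+1$. These pairs are disjoint. On each pair in turn,
stake a third of the capital on each of the outcomes $00$, $01$, and $11$.
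That is, let
\[
d(w)=\prod_{i\geq 1}\ \frac43\,
  \Pr\bigl[\,X[u_i]\leq X[v_i]\ \bigm|\ w\sqsubseteq X\,\bigr].
\]
The $i$th factor is a martingale that equals $1$ until $w$ reaches $u_i$ or
$v_i$. Each bit of $w$ affects at most one factor, so $d$ is a martingale. To
compute $d(w)$ we need only the pairs with $2^{n_i}\leq|w|$. There are at most
$\log|w|$ of them, and each is found in time $2^{O(n_i)}\leq|w|^{O(1)}$. Thus
$d$ runs in polynomial time. Along $R$, its value after the $i$th pair is
$(4/3)^i$. This contradicts the $\p$-randomness of $R$.
\end{proof}

The running time of $f$ was used only in the claim, where time $2^{O(n)}$ is
enough. The same proof therefore gives a stronger conclusion.

\begin{corollary}
If $\mup(\NP)\neq 0$, then some $\leqpmadv{1}$-complete set for $\NP$ is not
hard for $\NP$ even under many-one reductions computable in time $2^{O(n)}$.
\end{corollary}

\section{Separating Two-Query Completeness from Nonuniform Completeness}
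\label{sec:twoquery}

We now let the reduction take advice. Theorem \ref{th:main} does not depend on
this section. A {\em clause} on two distinct strings $u,v$ is a condition
$(X[u],X[v])\neq(\alpha,\beta)$, where $\alpha$ and $\beta$ are bits. Every
clause has probability $3/4$, so the bet used above applies to it.

\begin{theorem}[Hitchcock and Shafei \cite{HS18}]\label{th:twoquery}
If $\mup(\NP\cap\coNP)\neq 0$, then for each $c\geq 1$, some $A\in\NP$ is
$\leqptwott$-complete for $\NP$ but not $\leqpmadv{n^c}$-complete for $\NP$.
\end{theorem}

\begin{proof}
Rounding up, we may assume that $c$ is an integer. By Fact \ref{fact:random},
take a $2^{(\log N)^{c+1}}$-random $R\in\NP\cap\coNP$, and let
\[
A=\{\,b\phi \mid b\in\{0,1\},\ \phi\in\SAT,\ R[0\phi]=b\,\}.
\]
Then $A\in\NP$. Since $\SAT[\phi]=A[0\phi]\vee A[1\phi]$, the set $A$ is
$\leqptwott$-complete.

Suppose that $R\leqpmadv{n^c}A$ via $f$ with advice $h$. Let $S_n$ be the set
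of strings of length at most $n^c$, so that $|S_n|<2^{n^c+1}$, and put
$k=3(n^c+2)$.

\begin{claim}
Given a sufficiently large $n$ and $a\in S_n$, we can find in time $2^{O(n)}$
a list $\Gamma_{n,a}$ of $k$ clauses on disjoint pairs of strings of length at
least $n-2$, such that $R$ satisfies all of them if $a=h(n)$.
\end{claim}

\begin{proof}
Compute $f(x,a)$ for the $2^{n-1}$ inputs $x\in 1\{0,1\}^{n-1}$. Call an image
{\em long} if its length is at least $n-2$.

Suppose first that at least $k$ different strings $\phi$ occur in long images
$b\phi$. For each of $k$ such strings, choose one $x$ with $f(x,a)=b\phi$ for
some $b$, and list the clause
\[
(X[x],X[0\phi])\neq(1,1-b).
\]
The pairs are disjoint, because the chosen $x$ are distinct and begin with
$1$. If $a=h(n)$, then $x\in R$ implies $b\phi\in A$ and hence $R[0\phi]=b$,
so $R$ satisfies the clause.

Otherwise there are fewer than $2^{n-2}+2k$ images in all. Pair off inputs
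with equal images, leaving at most one input unpaired for each image. This
gives at least $2^{n-3}-k$ disjoint pairs $x,x'$, which is at least $k$ for
large $n$. For $k$ of these pairs, list the clause $(X[x],X[x'])\neq(1,0)$. If
$a=h(n)$, then $R[x]=R[x']$, so $R$ satisfies it.
\end{proof}

Divide the capital equally among the advice strings, and let each share bet on
its own list:
\[
d_n(w)=\frac{1}{|S_n|}\sum_{a\in S_n}\ \prod_{C\in\Gamma_{n,a}}
  \frac43\,\Pr[\,X\text{ satisfies }C\mid w\sqsubseteq X\,].
\]
Each product is a martingale with initial value $1$, and so $d_n$ is one too.
It bets only on strings with lengths in $[n-2,\ell(n)]$, where $\ell(n)\geq n$
is the greatest length occurring in any list $\Gamma_{n,a}$. Once
$w\sqsubseteq R$ covers these lengths, the term $a=h(n)$ and the inequality
$(4/3)^3>2$ give
\[
d_n(w)\geq 2^{-(n^c+1)}(4/3)^{3(n^c+2)}\geq 2.
\]

Choose $n_1$ large enough for the claim to hold for all $n\geq n_1$, put
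$n_{i+1}=\ell(n_i)+3$, and let $d=\prod_i d_{n_i}$. The factors bet on
disjoint ranges of lengths, so $d$ is a martingale. Along $R$, its value after
the $i$th range is at least $2^i$. To compute $d(w)$ we need only the factors
with $n_i\leq\log|w|+2$, and each takes time $2^{O(n_i^c)}|w|^{O(1)}$. The
total time is $2^{O((\log|w|)^c)}$, which contradicts the choice of $R$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB00}
K.~Ambos-Spies and L.~Bentzien.
Separating NP-completeness notions under strong hypotheses.
{\em Journal of Computer and System Sciences}, 61, 2000.

\bibitem{ATZ97}
K.~Ambos-Spies, S.~A. Terwijn, and X.~Zheng.
Resource bounded randomness and weakly complete problems.
{\em Theoretical Computer Science}, 172:195--207, 1997.

\bibitem{BHHT10}
H.~Buhrman, B.~Hescott, S.~Homer, and L.~Torenvliet.
Non-uniform reductions.
{\em Theory of Computing Systems}, 47, 2010.

\bibitem{BvM99}
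H.~Buhrman and D.~van Melkebeek.
Hard sets are hard to find.
{\em Journal of Computer and System Sciences}, 59, 1999.

\bibitem{HS16}
J.~M. Hitchcock and H.~Shafei.
Autoreducibility of NP-complete sets.
In {\em STACS 2016}. arXiv:1601.05494.

\bibitem{HS18}
J.~M. Hitchcock and H.~Shafei.
Nonuniform reductions and NP-completeness.
arXiv:1801.05882, 2018. Also in {\em STACS 2018}, 40:1--40:13, and
{\em Theory of Computing Systems}, 66:743--757, 2022.

\bibitem{JL95a}
D.~W. Juedes and J.~H. Lutz.
The complexity and distribution of hard problems.
{\em SIAM Journal on Computing}, 24, 1995.

\bibitem{JL95b}
D.~W. Juedes and J.~H. Lutz.
Weak completeness in E and E$_2$.
{\em Theoretical Computer Science}, 143, 1995.

\bibitem{KL82}
R.~M. Karp and R.~J. Lipton.
Turing machines that take advice.
{\em L'Enseignement Math\'ematique}, 28:191--209, 1982.

\bibitem{Lutz92}
J.~H. Lutz.
Almost everywhere high nonuniform complexity.
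{\em Journal of Computer and System Sciences}, 44, 1992.

\bibitem{LM96}
J.~H. Lutz and E.~Mayordomo.
Cook versus Karp-Levin: Separating completeness notions if NP is not small.
{\em Theoretical Computer Science}, 164, 1996.

\bibitem{PS04}
A.~Pavan and A.~L. Selman.
Bi-immunity separates strong NP-completeness notions.
{\em Information and Computation}, 188, 2004.

\end{thebibliography}

\end{document}
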